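\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\makeatletter
\newcommand{\runin}{\@startsection{subsection}{2}{\z@}%
{-3.25ex plus -1ex minus -.2ex}{-1ex}{\normalsize\scshape}}
\makeatother

\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\adj}{C_\phi^*}

\title{The adjoint of a rationally induced composition operator
as a logarithmic derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Hammond--Moorhouse--Robbins formula for the adjoint of a
composition operator with rational symbol on $H^2$ by factoring one polynomial
and taking a logarithmic derivative. The argument uses no integral and computes
no residue. The same factorization gives a variant of the formula that holds at
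every point of the disc, critical values included.
\end{abstract}

\section*{Introduction}

A holomorphic selfmap $\phi$ of the open unit disc $\U$ induces a composition
operator $C_\phi f=f\circ\phi$ on the Hardy space $H^2$. For rational $\phi$,
Hammond, Moorhouse, and Robbins \cite{HMR} expressed the adjoint $\adj$ by means
of a weighted sum over the branches of an algebraic function. The purpose of this
note is to prove their formula in a few lines of algebra.

The subject begins with Cowen \cite{C}, who settled the linear-fractional case by
computing with reproducing kernels. In higher degree several branches enter.
Already for $\phi(z)=z^2$ the value $\adj f(z)$ is the mean of $f$ over the two
square roots of $z$. Cowen and Gallardo-Guti\'errez \cite{CG} introduced
multiple-valued weighted composition operators to describe this phenomenon. Their
formula was corrected in \cite{HMR}, where the proof deforms contours and treats
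separately the cases in which $\phi(\infty)$ lies inside, outside, or on the unit
circle.

Two shorter routes are known, both starting from the identity
$\adj f(z)=\ip{f}{K_z\circ\phi}$, where $K_z$ is the reproducing kernel at $z$.
One writes the inner product as an integral and evaluates it by residues; see
Mart\'in and Vukoti\'c \cite{MV} and, for the half-plane, Elliott \cite{E}. The
other, due to Bourdon and Shapiro \cite{BS}, expands $K_z\circ\phi$ in partial
fractions and recognizes the terms as reproducing kernels. Both routes fix $z$,
examine the poles one at a time, and afterwards convert the residues into
derivatives of the branches.

We let $z$ vary instead. The reciprocals of the branches are the roots of a
polynomial whose coefficients are linear in $z$. Differentiating its
factorization with respect to $z$ produces all the terms of the formula at once,
with their weights in final form. The idea of writing $K_z\circ\phi$ as a
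combination of kernels belongs to \cite{BS}, which is the work closest to ours.
Logarithmic differentiation of a factored polynomial is classical, and is familiar
from proofs of Newton's identities and of Abel's theorem. Our contribution is to
use the second idea to carry out the first.

Section~\ref{background} fixes notation. Section~\ref{main} contains the theorem,
its proof, and a comparison with the earlier proofs. Section~\ref{variant}, on
which nothing else depends, gives the variant.

\section{Background material}\label{background}

Throughout, $\phi$ is a rational function of degree $d\ge1$ with
$\phi(\U)\subset\U$. Rational functions are regarded as maps of the Riemann
sphere, with $1/0=\infty$ and $1/\infty=0$.

\runin{Turning the disc inside out.}\label{exterior}
Following \cite{BS}, we call
$$
   \phi_e(s):=1\big/\,\overline{\phi(1/\bar s)}
$$
the \emph{exterior map} of $\phi$. A \emph{branch} of $\phi_e^{-1}$ on an open set
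$V\subset\U$ is a holomorphic function $\sigma$ with $\phi_e(\sigma(z))=z$ for
$z\in V$. We have $|\phi_e(s)|>1$ when $|s|>1$, hence $|\phi_e(s)|\ge1$ when
$|s|\ge1$. So $\phi_e^{-1}(\U)\subset\U$, and every branch takes its values in $\U$.

\runin{Kernels.}
The space $H^2$ consists of the functions $f(z)=\sum_{n\ge0}\hat f(n)z^n$ with
square-summable coefficients, and
$\ip fg=\sum_{n\ge0}\hat f(n)\overline{\hat g(n)}$. Littlewood's theorem says that
$C_\phi$ is bounded on $H^2$ for every holomorphic selfmap of $\U$
\cite[Chapter~1]{S}, so $\adj$ is defined. For $z\in\U$ the function
$K_z(w)=1/(1-\bar zw)$ satisfies $\ip f{K_z}=f(z)$. Therefore
\begin{equation}\label{pairing}
   \adj f(z)=\ip{f}{K_z\circ\phi}\qquad(f\in H^2,\ z\in\U).
\end{equation}
In particular $\adj f(0)=f(0)$, since $K_0\equiv1$.

\runin{Functions as roots.}\label{factor}
Over an integral domain, a polynomial in $w$ of degree $d$ with leading
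coefficient $c$ and distinct roots $r_1,\dots,r_d$ equals $c\prod_j(w-r_j)$.
(Divide by $w-r_1$, note that the other roots are roots of the quotient, and
repeat.) We will apply this to the ring $H(W)$ of holomorphic functions on a
connected open set $W$, which is an integral domain by the identity theorem.

\section{Main Theorem}\label{main}

\runin{The formula.}
Here is the result of \cite{HMR}, in the form given to it in \cite[\S2]{BS}.

\begin{theorem}\label{thm}
Let $\sigma_1,\dots,\sigma_d$ be distinct branches of $\phi_e^{-1}$ on a connected
open set $V\subset\U$, and let $f\in H^2$.

{\em (a)} If $\phi(\infty)\ne\infty$, then for every $z\in V$ other than
$1/\overline{\phi(\infty)}$,
$$
   \adj f(z)=\frac{f(0)}{1-\overline{\phi(\infty)}\,z}
      +z\sum_{j=1}^d\frac{\sigma_j'(z)}{\sigma_j(z)}\,f(\sigma_j(z)).
$$

{\em (b)} If $\phi(\infty)=\infty$, then $\adj f(0)=f(0)$, and for every nonzero
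$z\in V$,
$$
   \adj f(z)=z\sum_{j=1}^d\frac{\sigma_j'(z)}{\sigma_j(z)}\,f(\sigma_j(z)).
$$
\end{theorem}

\runin{Discussion.}
In \cite{BS} the set $V$ is also assumed to contain a regular value of $\phi_e$,
that is, a point with $d$ distinct preimages. Near such a point the $d$ branches
exist. Once they are given, we have no further use for this assumption.

The formula itself suggests the proof. Its weights are logarithmic derivatives,
and a sum of logarithmic derivatives comes from a product. So we look for a
product with one factor for each branch.

\runin{Proof of Theorem~\ref{thm}.}\label{proof}
Write $\overline{\phi(\bar w)}=p(w)/q(w)$ in lowest terms, and let $p_d$ and $q_d$
be the coefficients of $w^d$ in $p$ and $q$; they are not both zero. Then
$$
   \phi_e(s)=\frac{q(1/s)}{p(1/s)}
   \qquad\text{and}\qquad
   \phi_e(0)=\frac{q_d}{p_d}=\frac{1}{\overline{\phi(\infty)}}\,.
$$
The set $W:=V\setminus\{\phi_e(0)\}$ is open and connected. No $\sigma_j$ vanishes
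on it, because $\sigma_j(z)=0$ implies $z=\phi_e(0)$.

\smallskip\noindent\emph{Factor.}
The equation $\phi_e(\sigma_j(z))=z$ says that $q(w)-zp(w)=0$ at
$w=1/\sigma_j(z)$. Thus the $d$ distinct functions $1/\sigma_j$ are roots of this
polynomial in $w$, which has degree $d$ over $H(W)$. By \S\ref{factor},
\begin{equation}\label{product}
   q(w)-zp(w)=(q_d-zp_d)\prod_{j=1}^d\Bigl(w-\frac1{\sigma_j(z)}\Bigr)
   \qquad(z\in W).
\end{equation}

\noindent\emph{Differentiate.}
Fix $w\in\U$. No factor on the right vanishes for $z\in W$, since $z\ne q_d/p_d$
and $|\sigma_j(z)|<1$. Take the logarithmic derivative of both sides with respect
to $z$, multiply by $-z$, and add $1$:
\begin{equation}\label{sum}
   \frac{q(w)}{q(w)-zp(w)}=\frac{q_d}{q_d-zp_d}
      +z\sum_{j=1}^d\frac{\sigma_j'(z)}{\sigma_j(z)}\,\frac1{1-\sigma_j(z)\,w}\,.
\end{equation}

\noindent\emph{Pair with $f$.}
Now fix $z\in W$. If we replace $w$ by $\bar w$ and conjugate, the left side of
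\eqref{sum} becomes $K_z(\phi(w))$, and $1/(1-\sigma_j(z)w)$ becomes
$K_{\sigma_j(z)}(w)$. So \eqref{pairing} gives
$$
   \adj f(z)=\frac{q_d}{q_d-zp_d}\,f(0)
      +z\sum_{j=1}^d\frac{\sigma_j'(z)}{\sigma_j(z)}\,f(\sigma_j(z))
   \qquad(z\in W).
$$
If $q_d\ne0$ this is (a). If $q_d=0$ it is (b), the value at the origin having
been noted after \eqref{pairing}. \qed

\runin{Taking stock.}
Identity \eqref{sum} is, up to conjugation, the partial fraction expansion found
in \cite{BS}. To reach it there one proves that the branches have disjoint images,
deduces that the poles of $K_z\circ\phi$ are simple, and invokes the existence of
the expansion. One then finds the constant term as a limit at infinity, computes
the residues in terms of $\phi'$, and differentiates the equation defining
$\sigma_j$ in order to eliminate $\phi'$. The point $z=0$, where the degree of
$K_z\circ\phi$ drops, is handled separately.

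The residue proof starts from
$$
   \adj f(z)=\frac1{2\pi i}\int_{|s|=1}
      \frac{\phi_e(s)}{\phi_e(s)-z}\,f(s)\,\frac{ds}{s}\,.
$$
It needs the integral form of the inner product, the residue theorem, and boundary
values or an approximation argument for general $f$. It also needs the same facts
about the poles: that they are simple and accounted for by the branches, what
their residues are, and how to pass from $\phi_e'$ to $\sigma_j'$.

In \S\ref{proof} the factor theorem and the product rule replace these steps. The
branches need only be distinct as functions, neither $\phi$ nor $\phi_e$ is
differentiated, and the term containing $f(0)$ is simply the contribution of the
leading coefficient in \eqref{product}.

\section{A variant}\label{variant}

\runin{Postponing the derivative.}
If we take logarithms but leave the differentiation to the end, we need no
branches at all. Keep $p$ and $q$ as in \S\ref{proof}. For $z\in\U$ the polynomial
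$s^d\,[q(1/s)-zp(1/s)]$ has leading coefficient
$q(0)(1-\overline{\phi(0)}\,z)\ne0$. Let $s_1(z),\dots,s_d(z)$ be its zeros, listed
with multiplicity in any order. They are the preimages of $z$ under $\phi_e$, so
they lie in $\U$.

\begin{proposition}\label{global}
For $f\in H^2$ put $F(s)=\sum_{n\ge1}\hat f(n)s^n/n$ and
$T(z)=\sum_{j=1}^dF(s_j(z))$. Then $T$ is holomorphic on $\U$, and
$$
   \adj f(z)=\frac{f(0)}{1-\overline{\phi(0)}\,z}+z\,T'(z)
   \qquad\text{for every } z\in\U.
$$
\end{proposition}

\begin{proof}
By the definition of the $s_j(z)$,
$$
   q(w)-zp(w)=(q(0)-zp(0))\prod_{j=1}^d(1-s_j(z)w).
$$
For $w\in\U$, divide this by the same equation at $z=0$, replace $w$ by $\bar w$,
and conjugate. With $L_a(w):=-\log(1-\bar aw)=\sum_{n\ge1}\bar a^nw^n/n$ for
$a\in\U$, we obtain
$$
   L_z\circ\phi=L_z(\phi(0))+\sum_{j=1}^d\bigl(L_{s_j(z)}-L_{s_j(0)}\bigr),
$$
because the two sides are holomorphic on $\U$, have the same exponential, and
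agree at the origin. Now pair with $f$. Since $\ip f{L_a}=F(a)$, the function
$g=\adj f$ satisfies
$$
   \sum_{n\ge1}\frac{\hat g(n)}n\,z^n=\ip{f}{L_z\circ\phi}
      =-f(0)\log\bigl(1-\overline{\phi(0)}\,z\bigr)+T(z)-T(0).
$$
Hence $T$ is holomorphic. Apply $z\,d/dz$ and add $g(0)=f(0)$ to finish.
\end{proof}

\runin{Back to branches.}
In the setting of Theorem~\ref{thm}, equation \eqref{product} shows that
$T=\sum_jF\circ\sigma_j$ on $W$, and so by continuity on $V$. Also $F'=Bf$, where
$B$ is the backward shift, $Bf(s)=(f(s)-f(0))/s$. Proposition~\ref{global} therefore
contains the pole-free formula of \cite[\S3]{BS},
$$
   \adj f(z)=\frac{f(0)}{1-\overline{\phi(0)}\,z}
      +z\sum_{j=1}^d\sigma_j'(z)\,(Bf)(\sigma_j(z))\qquad(z\in V),
$$
and may be read as its continuation across the critical values. The functions
$L_a$ are the reproducing kernels for the Dirichlet functions that vanish at the
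origin. Adjoints on the Dirichlet space are treated in \cite{MV,GV}, and the
transfer of adjoint formulas between weighted Hardy spaces is the theme of
\cite{GV}.

\end{document}
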